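# Geometrically convergent field theory expansions of string amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give expansions of tree-level string amplitudes that display the poles in all channels, have polynomial contact terms and converge geometrically. At four points they are explicit, and we prove that the levels up to the collision energy suffice. For the Virasoro-Shapiro amplitude, keeping $N$ levels gives a relative error below $4^{\lceil R\rceil-N}$ for all real Mandelstam variables of size at most $R\le N$. For the open superstring, each level above the energy reduces the error bound by a factor of three. We then treat any number of closed strings. For each $\epsilon>0$, tree diagrams with $(1+\epsilon)R$ levels and polynomial numerators of degree $O(R)$ reproduce the sphere integral with exponentially small error. The coefficients of the numerators are rational numbers given by a finite formula.

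**Introduction:** A string amplitude involves infinitely many mass-levels at any energy, whereas a useful quantum field theory (QFT) keeps little more than the states that can be produced. Saha and Sinha [1] showed that the two descriptions can be reconciled. They wrote four-point amplitudes as sums over poles in all channels with polynomial contact terms, and gave numerical evidence that a truncated sum retains the Regge and hard-scattering behaviour.

Their result has three limitations. The series converge only like a power of the level, the accuracy of the truncation is not proved, and only four legs are treated. In this letter we construct expansions that converge geometrically, prove error bounds with the optimal number of levels, and extend both statements to any number of closed strings. All proofs are in the appendix.

**Background:** With $s+t+u=0$, the open and closed superstring amplitudes, stripped of kinematic factors, are

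$$
A=\frac{\Gamma(-s)\Gamma(-t)}{\Gamma(1+u)},\qquad M=\frac{\Gamma(-s)\Gamma(-t)\Gamma(-u)}{\Gamma(1+s)\Gamma(1+t)\Gamma(1+u)} .
$$

Write $(a)_b=\Gamma(a+b)/\Gamma(a)$. The open-string series of [1] is

$$
A=\sum_{n\ge0}\frac1{n!}\Big(\frac1{s-n}+\frac1{t-n}+\frac1{\lambda+n}\Big)\Big(1-\lambda+\frac{(s+\lambda)(t+\lambda)}{\lambda+n}\Big)_{n-1}. \tag{1}
$$

For generic fixed $\lambda$, its terms fall like $n^{-\lambda-2}$.

Rosengren [2] proved (1) and a parametric closed-string analogue. Bhat, Saha and Sinha [3] derived these from a general dispersion relation and took a first step towards crossing symmetric $n$-particle representations. An earlier symmetric expansion of $M$ is due to Zagier and Zerbini [4]. All these series have power-law tails.

For more open strings, series appear in [5], and Gomez, Lipinski Jusinskas and Kashyap [6] recently gave expansions with all channels manifest. The numerators in [6] contain factors like $\lambda^s$ and so are not polynomial. That paper leaves closed strings open. For sphere integrals, a subtraction of the massless poles [7] and convergent contours [8] are known, but we know of no truncation by polynomial tree diagrams with an error bound.

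**QFT expectations:** We adopt the three criteria of [1]:

- (a) The only singularities are explicit poles, in all channels.
- (b) $O(R)$ levels describe the amplitude when the Mandelstam variables have size $R$.
- (c) A truncation may depend on parameters that drop out of the full sum.

A truncation at level $N$ misses the pole at $s=N+1$. The best possible form of (b) therefore has $N/R\to1$.

**Explicit representations:** The residue of $A$ at $s=n$ is $(1+t)_{n-1}/n!$. On this pole, each of its zeros can be written as a zero in $t$ or as a zero in $u$. We use this freedom to distribute the zeros among all three variables.

Choose integers $b_n$ with $b_1=0$, steps $\varepsilon_n=b_{n+1}-b_n\in\{0,1\}$ and $\liminf b_n/n>0$. Put $c_n=n-1-b_n$ and

$$
\Phi_{b,c}=(-1)^c\,\frac{(1+s)_b(1+t)_b(1+u)_c}{(2b+c+1)!}.
$$

Then, for all complex $s,t$ away from the poles,

$$
A=\frac1{st}+\sum_{n\ge1}\Phi_{b_n,c_n}\Big(\frac1{s-n}+\frac1{t-n}+\frac{\varepsilon_n}{n+b_n+1}\Big). \tag{2}
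$$

Each such series converges geometrically. For $b_n=\lfloor n/2\rfloor$, the terms fall like $27^{-n/2}$ times a power of $n$. Two choices of $b_n$ give truncations that differ by a polynomial, which realises (c).

For the closed string, define

$$
\Psi_n=(-1)^{n-1}\frac{(1+s)_{n-1}(1+t)_{n-1}(1+u)_{n-1}}{n!\,(2n-1)!}.
$$

Then, again everywhere away from the poles,

$$
M=-\frac1{stu}+\sum_{n\ge1}\Psi_n\Big(\frac1{s-n}+\frac1{t-n}+\frac1{u-n}+\frac1{2n}\Big). \tag{3}
$$

Each term of (2) and (3) is crossing symmetric and carries the exact residues of one level. At fixed $t$, the numerators have the same degree in $s$ as those of [1], so the faster convergence needs no higher powers of the energy.

As a check, remove the massless poles and set $s=t=0$. Equation (2) with $b_n=n-1$ and equation (3) become the Euler and Markov-Apéry series

$$
\zeta(2)=3\sum_{n\ge1}\frac1{n^2\binom{2n}n},\qquad \zeta(3)=\frac52\sum_{n\ge1}\frac{(-1)^{n-1}}{n^3\binom{2n}n}.
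$$

We prove (2) and (3) by the telescoping method of Markov, Wilf and Zeilberger [9,10]. As hypergeometric identities, they may be specialisations of general acceleration formulas such as those in [11]. What we claim as new is their use as field theory expansions, the bounds below, and the result for more legs.

**Efficient truncation:** Let $A_N$ and $M_N$ be (2) and (3) cut off at $n=N$, with $b_n=\lfloor n/2\rfloor$.

*Closed string.* For all real $s,t,u$, with $R=\max(|s|,|t|,|u|)$ and $N\ge R$,

$$
\boxed{\ \Big|\frac{M_N}{M}-1\Big|<4^{\lceil R\rceil-N}\ } \tag{4}
$$

The ratio is extended by continuity at the zeros and poles of $M$. In particular, $M_N$ has exactly the real zeros and poles of $M$ in this region. For complex $|s|,|t|,|u|\le R\le N$ we also have

$$
|M-M_N|\le5\,e^{3\pi R/2}\,4^{-N}. \tag{5}
$$

*Open string.* In the physical region $s>0$, $t,u<0$, write

$$
A=\frac{\sin\pi u}{\sin\pi s}\,W,\qquad W=\frac{\Gamma(-t)\Gamma(-u)}{\Gamma(1+s)}.
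$$

The envelope $W$ carries the Regge behaviour and the exponential softness at fixed angle. For every $N\ge s$ and every angle,

$$
\boxed{\ |A-A_N|\le3^{\lceil s\rceil-N}\,W\ } \tag{6}
$$

Accuracy $\epsilon$ thus takes $R+O(\log\epsilon^{-1})$ levels, however small the amplitude is. This is (b) with the optimal constant, and no parameter has to be tuned to the energy.

**Any number of closed strings:** Consider $m+1\ge4$ legs. Put $z_1=0$, $z_m=1$, $z_{m+1}=\infty$, $z_{ij}=z_i-z_j$ and $d=m-2$. The general sphere integral is

$$
\mathcal M(s)=\int\mu\prod_{i<j\le m}|z_{ij}|^{-2s_{ij}},\qquad
\mu=\frac{d^2z_2\cdots d^2z_{m-1}}{\pi^d\prod_{i<j}z_{ij}^{a_{ij}}\bar z_{ij}^{\,a'_{ij}}}. \tag{7}
$$

Here $\sum s_{ij}=0$, and the integers $a_{ij},a'_{ij}$ satisfy $\sum a_{ij}=\sum a'_{ij}=m-1$. As usual, each region of moduli space is analytically continued separately. Bosonic closed-string tree amplitudes, and massless superstring ones, are finite sums of such integrals times polynomials in the momenta and polarisations.

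A *channel* is a set $I\subset\{1,\dots,m\}$ with $2\le|I|\le m-1$, and $s_I=\sum_{i<j\in I}s_{ij}$. Let $\nu$ be the number of channels. A *tree* $T$ is a set of channels that are pairwise nested or disjoint. The empty tree is the contact diagram.

Choose $k_0\ge0$ so that the holomorphic and antiholomorphic factors of $\mu$ have poles of order at most $k_0+1$ on the boundary of moduli space. For Parke-Taylor factors, $k_0=0$. Let $\delta_I$ be the distance from $s_I$ to the integers $k\ge-k_0$.

Our result is the following. *Fix $0<\theta<1$ and $\eta>0$. There is an integer $\kappa$ such that, for all large $N$, the sum of tree diagrams*

$$
\mathcal M_N=\sum_T\ \sum_{-k_0\le k_I\le N}\frac{P_{T,k}(s)}{\prod_{I\in T}(k_I-s_I)}, \tag{8}
$$

*with the polynomials $P_{T,k}$ of degree at most $\kappa N$ and rational coefficients constructed below, satisfies*

$$
\boxed{\ |\mathcal M-\mathcal M_N|\le e^{-\eta N}\sum_T\prod_{I\in T}\delta_I^{-1}\ } \tag{9}
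$$

*for all complex kinematics with $|s_I|\le\theta N$ in every channel.*

The series $\sum_N(\mathcal M_{N+1}-\mathcal M_N)$ therefore converges geometrically everywhere away from the poles. Since $\theta$ can be close to $1$, the number of levels is asymptotically optimal. Since $\eta$ is arbitrary, the error can be made smaller than any given exponential in the energy.

The obstacle for closed strings is that the $s_I$ are linearly dependent. We remove it by giving every channel its own exponent, in the spirit of the $u$-variables of the open string (see [5]). Fix a rational $0<\lambda\le1$, and for each channel $S$ set

$$
\Delta_S=\sum_{i<j\in S}|z_{ij}|^2,\qquad v_S=\lambda\frac{\Delta_S}{\Delta}\le1,\qquad \Delta=\sum_{i<j\le m}|z_{ij}|^2 .
$$

Define

$$
F(y)=\int\mu\prod_Sv_S^{\,y_S},\qquad x_I=\sum_{S\subseteq I}y_S .
$$

The map $y\mapsto x$ is invertible over the integers. On the slice where $y_{\{i,j\}}=-s_{ij}$ and all other $y_S$ vanish, $\lambda$ and $\Delta$ drop out. There $x_I=-s_I$ and $F=\mathcal M$. The construction has three steps.

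*Step 1: moments.* Let $p=\max(1,a_{ij},a'_{ij})$. For integers $y_S\ge p$ and $Y=\sum y_S$,

$$
F(y)=\frac{\lambda^Y}{m^{m-2}(Y-1)!}\Big\langle\prod_S\Delta_S^{y_S}\prod_{i<j}z_{ij}^{-a_{ij}}\bar z_{ij}^{-a'_{ij}}\Big\rangle. \tag{10}
$$

The bracket is a complex Gaussian average with $\langle z_{ij}\bar z_{kl}\rangle=(\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl})/m$. Its argument is a polynomial, so Wick's theorem gives a rational number.

*Step 2: interpolation.* Put $L=2\nu(N+1)$, $K=\nu L+k_0+1$ and $Q(y)=\prod_I[(x_I-k_0)_K]^2$. Let $\ell_j$ be the Lagrange basis polynomials for the nodes $p,p+1,\dots,p+\kappa N-1$. Summing over all $\nu$-tuples $j$ of nodes, set

$$
F^\sharp(y)=\frac1{Q(y)}\sum_jQ(j)F(j)\prod_S\ell_{j_S}(y_S). \tag{11}
$$

*Step 3: projection onto trees.* For a function $f$ of $x$ and integers $\gamma_I\ge0$, $I\notin T$, define

$$
c_{T,k,\gamma}[f]=\prod_{I\in T}\oint_{|x_I+k_I|=\frac12}\frac{dx_I}{2\pi i}\ \prod_{I\notin T}\oint_{|x_I|=N+\frac12}\frac{dx_I}{2\pi i\,x_I^{\gamma_I+1}}\ f. \tag{12}
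$$

The numerators are

$$
P_{T,k}=\sum_{|\gamma|\le\kappa N}c_{T,k,\gamma}[F^\sharp]\prod_{I\notin T}(-s_I)^{\gamma_I}.
$$

Each coefficient is a finite sum of residues of a rational function at integer points. No world-sheet integral remains to be done.

For common values of $p,k_0,\kappa$, the construction is linear in $\mu$ and commutes with permutations of the first $m$ legs. Averaging over the choice of the leg at infinity preserves (8) and (9), and makes it commute with all permutations. A crossing symmetric amplitude then has crossing symmetric truncations. The parameter $\lambda$ enters the construction and disappears in the limit, as in (c).

**Discussion:** At four points, the levels up to the collision energy already fix the amplitude to within a bounded factor (closed string) or a bounded multiple of its envelope (open string). Each further level improves the bound by a fixed factor. The contact terms account for the cancellations behind exponential softness.

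The result for more legs is less sharp in two respects. We have not optimised $\kappa$, and the residues of (8) are exponentially accurate but not exact. A product formula like (3) for five closed strings would be valuable. It is also open whether the numerators at different multiplicities can be chosen to come from one local Lagrangian.

## APPENDIX

### A. Open-string series

Let $h_n=1/(s-n)+1/(t-n)$. At the lattice point $(b,c)$, put $n=b+c+1$ and assign weights to the two outgoing steps:

- the step $c\to c+1$ has weight $\Phi_{b,c}h_n$;
- the step $b\to b+1$ has weight $\Phi_{b,c}[h_n+1/(n+b+1)]$.

The $n$-th term of (2) is the weight of the $n$-th step of the path $(b_n,c_n)$.

The total weight of a path depends only on its endpoints. To see this, put $r=b+1$ and $n'=n+1$, so that

$$
\frac{\Phi_{b+1,c}}{\Phi_{b,c}}=\frac{(r+s)(r+t)}{(n+r)(n'+r)},\qquad
\frac{\Phi_{b,c+1}}{\Phi_{b,c}}=-\frac{n'-r+u}{n+r}. \tag{13}
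$$

The two routes around a unit square differ by $\Phi_{b,c}/[(n+r)(n'+r)]$ times

$$
2n'+u+h_{n'}\big[(r+s)(r+t)+(n'+r)(n'-r+u)\big].
$$

The square bracket equals $(s-n')(t-n')$, so this expression is $2n'+u+s+t-2n'=0$.

Let $U(b,c)$ be the weight of any path from the origin to $(b,c)$. Comparing the two steps out of $(j,N-1-j)$ gives

$$
U(b,N-b)-U(0,N)=\sum_{j<b}\frac{\Phi_{j,N-1-j}}{N+j+1}. \tag{14}
$$

This is the polynomial ambiguity mentioned after (2).

Now take $-\tfrac12<s,t<0$, so that $0<u<1$. Euler's integral can be written as

$$
uA=\int_0^1(z^{-s-1}+z^{-t-1})(1+z)^{-u}\,dz .
$$

Expanding $(1+z)^{-u}$ and integrating gives terms of size $O(n^{u-2})$, which justifies termwise integration. The result is $A=1/(st)+\lim_NU(0,N)$.

In this range $|\Phi_{j,c}|\le j!^2(c+1)!/(2j+c+1)!\le\binom{2j}j^{-1}$. Hence (14) is $O(1/N)$ uniformly in $b$, and (2) holds there.

For complex $|s|,|t|,|u|\le R$, with $R$ an integer, we have $|(1+s)_b|\le b!\,(b+1)^R$, and similarly for the other factors. Thus

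$$
|\Phi_{b,c}|\le n^{3R}\frac{b!^2\,c!}{(2b+c+1)!}\le n^{3R}4^{-b}.
$$

The series converges geometrically and locally uniformly away from the poles, so (2) extends by analytic continuation. For $b=\lfloor n/2\rfloor$, Stirling's formula shows that the factorial ratio is $O(27^{-n/2})$.

### B. Closed-string series

We start from the classical fixed-$t$ expansion, valid for $\operatorname{Re}t<1$:

$$
M+\frac1{stu}=\sum_{k\ge1}\frac{(1+t)_{k-1}^2}{k!^2}\,g_k,\qquad g_k=\frac1{s-k}+\frac1{u-k}.
$$

This is a case of Dougall's ${}_5F_4$ sum, and the case $\lambda=-t$ of the symmetric closed-string formula in [2].

Take $-\tfrac12<s,t<0$ and define $E_N=\sum_{k>N}G_{N,k}$, where

$$
G_{N,k}=(-1)^N(1+s)_N(1+u)_N\frac{(1+t)_{k-1}(1+t)_{k-1-N}}{k!\,(k+N)!}\,g_k .
$$

Then $E_0=M+1/(stu)$. For $k>N\ge1$ set

$$
\tau_k=\frac{(1+t)_{k-1}(1+t)_{k-1-N}}{(k-1)!\,(k+N-1)!}.
$$

The two identities

$$
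\begin{aligned}
(s+N)(u+N)&=(s-k)(u-k)-(k+N)(t+k-N),\\
(t+k)(t+k-N)&=k(k+N)+(t-N)(t+2k)
\end{aligned}
$$

give

$$
G_{N-1,k}-G_{N,k}=(-1)^{N-1}(1+s)_{N-1}(1+u)_{N-1}\frac{\tau_k-\tau_{k+1}}{t-N}.
$$

Sum this over $k>N$, using $\tau_k\to0$ and $\tau_{N+1}=(1+t)_N/(N!\,(2N)!)$. Adding $G_{N-1,N}=\Psi_Ng_N$ yields

$$
E_{N-1}-E_N=\Psi_N\Big(g_N+\frac{t+N}{2N(t-N)}\Big),
$$

which is the $N$-th term of (3).

For $N\ge1$ we have $|g_k|\le3/k$ and $(k-1-N)!/(k+N)!\le1/(2N+1)!$. Therefore

$$
|E_N|\le\frac{N!\,(N+1)!}{(2N+1)!}\sum_k\frac3{k^2}\longrightarrow0,
$$

and (3) holds in this range.

For complex $|s|,|t|,|u|\le R$, the arithmetic-geometric mean inequality and $s+t+u=0$ give $|(k+s)(k+t)(k+u)|\le(k^2+R^2)^{3/2}$. Using $\prod_k(1+R^2/k^2)\le e^{\pi R}$,

$$
|\Psi_n|\le\frac{2\,e^{3\pi R/2}}{n^2\binom{2n}n}\le e^{3\pi R/2}\,4^{1-n}.
$$

This extends (3) to all kinematics. For $n\ge R+1$ the bracket in (3) has modulus at most $7/2$, and summing the tail gives (5).

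### C. Regge and hard-scattering bounds

We use three facts. First, $|1/\Gamma(a)|\le\Gamma(1-a)/\pi$ for $a<1$. Second, $(a)_\delta$ increases with $a\ge0$ when $\delta>0$. Third, $\Gamma\le1$ on $[1,2]$.

*Proof of (4).* We may assume $R>0$. For $n>R$,

$$
\Big|\frac{\Psi_n}M\Big|=\frac{\Gamma(n+s)\Gamma(n+t)\Gamma(n+u)}{n!\,\Gamma(2n)\,|\Gamma(-s)\Gamma(-t)\Gamma(-u)|}.
$$

First take $n=\lceil R\rceil+1=R+\delta$, so that $1\le\delta<2$. Up to permutations there are two cases.

If $s=R$ and $t,u\le0$, then $n+t=\delta-u$ and $n+u=\delta-t$. Hence

$$
\Big|\frac{\Psi_n}M\Big|\le\frac{(-t)_\delta(-u)_\delta}{\pi\,(1+s)_\delta(n+s)_\delta}\le\frac1\pi .
$$

At this and all later levels, the bracket in (3) has modulus at most $1+2/n\le2$.

If $u=-R$ and $s,t\ge0$, log-convexity gives $\Gamma(a+s)\Gamma(a+t)\le\Gamma(a)\Gamma(a+R)$. Applying this with $a=1$ and $a=n$,

$$
\Big|\frac{\Psi_n}M\Big|\le\frac{R\,\Gamma(\delta)}{\pi^2\,n\,(n+R)_\delta}\le\frac1{\pi^2}.
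$$

Here the bracket has modulus at most $3$.

For every $n>R$, the numbers $n+s$, $n+t$, $n+u$ are positive and have mean $n$. Therefore

$$
\Big|\frac{\Psi_{n+1}}{\Psi_n}\Big|=\frac{(n+s)(n+t)(n+u)}{(n+1)\,2n\,(2n+1)}<\frac14 .
$$

In both cases the relative tail is at most $\frac2\pi\cdot\frac43\cdot4^{\lceil R\rceil-N}$. Since $8<3\pi$, this proves (4).

*Proof of (6).* First take $n=\lceil s\rceil+1=s+\delta$, with $b=b_n$ and $c=c_n$. Let $\alpha\ge\beta$ be the two numbers $-t-b$ and $-u-c$. Then $\alpha+\beta=1-\delta$ and $\alpha\le s$. Using $(1+t)_b=(-1)^b\Gamma(-t)/\Gamma(-t-b)$,

$$
\frac{|\Phi_{b,c}|}W=\frac1{(1+s+b)_\delta\,|\Gamma(\alpha)\Gamma(\beta)|}.
$$

If $\alpha>0$, this is at most $(\alpha)_\delta/[\pi(1+s+b)_\delta]\le1/\pi$. If $\alpha\le0$, both numbers lie in $(-1,0]$, and it is at most $1/\pi^2$.

For $n\ge s+1$, (13) bounds the ratio of consecutive $\Phi$'s by $1/3$:

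- For odd $n=2r-1$ the step increases $b$. We have $r+s<n+r$, $|r+t|\le r$ and $n'+r=3r$.
- For even $n$ the step increases $c$. The numerator has modulus $|n/2+u|\le n/2$, and the denominator is $3n/2+1$.

The bracket in (2) has modulus at most $2$. So the tail is at most $\frac2\pi\cdot\frac32\cdot3^{\lceil s\rceil-N}W$, which proves (6).

### D. Sphere integrals

Throughout, $N$ is large and $|y|=\max_S|y_S|$. The letter $C$ denotes constants that depend only on $m$, $\mu$, $k_0$, $p$ and $\lambda$, and not on $N$ or $\kappa$.

**Local form.** We use the standard charts of the compactified moduli space [12]. Each chart belongs to a tree $T$, and its holomorphic coordinates include one $q_I$ for each $I\in T$. After a common rescaling,

$$
z_{ij}=(\text{nonvanishing holomorphic function})\times\prod_{I\in T,\ I\ni i,j}q_I .
$$

Finitely many such charts, with $|q_I|\le1$, cover the space.

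Every channel $S$ contains a pair $i,j$ that lies in exactly those members of $T$ which contain $S$. Consequently

$$
v_S=e^{g_S}\prod_{I\in T,\ I\supseteq S}|q_I|^2,
$$

with $g_S$ real analytic. For a partition of unity $\chi_\alpha$, we get $F=\sum_\alpha F_\alpha$ with

$$
F_\alpha=\int d^{2d}q\prod_{I\in T}|q_I|^{2(x_I-k_0)-2}\;h,\qquad h=\chi_\alpha\,g\,e^{\sum_Sy_Sg_S}, \tag{15}
$$

where $g$ is real analytic.

The distribution $|q|^{2\xi-2}$ on $\mathbb C$ is meromorphic in $\xi$, with simple poles at $\xi=0,-1,\dots$ [13]. So $F_\alpha$ has at most simple poles, at $x_I=-k$ with $I\in T$ and $k\ge-k_0$. On the physical slice, (15) is the usual continuation of (7).

**Growth.** We claim that $G=QF$ is holomorphic near the region $\operatorname{Re}y_S\ge-L$, and that there

$$
|G(y)|\le C^L\,L^{2\nu K}\,(1+|y|/L)^{2\nu K}. \tag{16}
$$

Since $F$ does not depend on the partition of unity, we may choose the partition to depend on $L$. There are smooth cutoffs $\phi_\alpha$, equal to $1$ on fixed compact sets that cover the space, with $|\partial^\beta\phi_\alpha|\le(CL)^{|\beta|}$ for $|\beta|\le2dK$ ([14], Theorem 1.4.2). In particular, $|\partial^\beta\phi_\alpha|\le C^L\beta!$ for these $\beta$.

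Bounds of this last form survive products, by Leibniz's rule. They also survive analytic changes of coordinates, by Cauchy's estimate applied to the Taylor polynomial. They therefore hold for $\chi_\alpha=\phi_\alpha\prod_{\alpha'<\alpha}(1-\phi_{\alpha'})$.

Next apply Cauchy's estimate to $e^{\sum y_Sg_S}$ on complex polydiscs of radius proportional to $(1+|y|/L)^{-1}$. This gives, for $|\beta|\le2dK$,

$$
|\partial^\beta h|\le C^L\,\beta!\,(1+|y|/L)^{|\beta|}\,\big|e^{\sum y_Sg_S}\big| .
$$

Integrate (15) by parts in each $q_I$, using

$$
(\partial\bar\partial)^K|q|^{2(\xi+K)-2}=[(\xi)_K]^2\,|q|^{2\xi-2}.
$$

This writes $F_\alpha\prod_{I\in T}[(x_I-k_0)_K]^2$ as an integral whose integrand is bounded by

$$
C^L\,K!^{2|T|}(1+|y|/L)^{2K|T|}\prod_Sv_S^{\operatorname{Re}y_S}\prod_{I\in T}|q_I|^{2\nu L}.
$$

Since $C^{-1}\prod_{I\in T}|q_I|^2\le v_S\le1$, the last two products together are at most $C^L$. The integral still converges when $\operatorname{Re}y_S$ is slightly below $-L$, which gives holomorphy. Each of the remaining $2K(\nu-|T|)$ linear factors of $Q$ is at most $C(L+|y|)$. This proves (16).

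**Moments.** Let $P$ be the polynomial inside the bracket in (10). It is homogeneous of degree $Y-d-1$ in $z$, and also in $\bar z$. Release the condition $z_m=1$ and integrate $Pe^{-\Delta}/\pi^{m-1}$ over $z_2,\dots,z_m$.

The quadratic form $\Delta$ is the reduced Laplacian of the complete graph, with determinant $m^{m-2}$. So the integral equals $\langle P\rangle/m^{m-2}$, with the covariance stated after (10).

Alternatively, scale out $w=z_m$, with Jacobian $|w|^{2d}$, and use

$$
\int\frac{d^2w}\pi\,|w|^{2Y-2}e^{-|w|^2\Delta}=\frac{(Y-1)!}{\Delta^Y}.
$$

The integral then equals $(Y-1)!\,\lambda^{-Y}F(y)$. Equating the two gives (10).

**Interpolation.** Put $J=\kappa N$ and $w(\xi)=\prod_{j<J}(\xi-p-j)$. Take $\kappa$ large enough that $J\ge H=2\nu K+2$.

Let $f$ be holomorphic in $\operatorname{Re}\xi\ge-L$, with $|f(\xi)|\le B(1+|\xi|/L)^{2\nu K}$. By Hermite's formula, its interpolation error at $|y|\le L/2$ is

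$$
(Ef)(y)=\frac1{2\pi i}\int_{\operatorname{Re}\xi=-L}\frac{w(y)}{w(\xi)}\,\frac{f(\xi)\,d\xi}{\xi-y},
$$

with the line oriented downwards.

Write $\xi=-L+i\sigma$ and $e_j=L+p+j$. We have

- $|y-p-j|\le e_j-L/2$ for all $j$;
- $|\xi-p-j|\ge e_j$ for all $j$;
- $|\xi-p-j|\ge e_j(1+|\sigma|/L)/C$ for $j<H$.

The last inequality absorbs the growth of $f$ and leaves an integrable factor $(1+|\sigma|/L)^{-2}$. Since $p\le L$,

$$
|Ef|\le BC^L\prod_{j<J}\Big(1-\frac L{2e_j}\Big)\le BC^L\Big(\frac{2L}J\Big)^{L/2}.
$$

The tensor-product interpolant of $G$ is $QF^\sharp=\prod_S(1-E_S)\,G$. Its difference from $G$ is a sum of $2^\nu-1$ terms, each containing at least one $E_S$. We apply the last bound in each variable, using (16) and $1+|y|/L\le\prod_S(1+|y_S|/L)$. For large $\kappa$ and $|y|\le L/2$, this gives

$$
|G-QF^\sharp|\le C^LL^{2\nu K}(2L/J)^{L/2}.
$$

On the contours in (12) we have $|x_I|\le N+\frac12$, and hence $|y|\le L/2$. Each $x_I$ is also at distance at least $\frac12$ from the integers. Its $j$-th nearest integer is therefore at distance at least $j/4$, so

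$$
|Q|\ge(K!/4^K)^{2\nu}\ge C^{-L}L^{2\nu K}.
$$

Using $2N\le L\le4\nu N$, we conclude that on these contours, for large $\kappa$,

$$
|F|\le C^N,\qquad |F-F^\sharp|\le C^N(8\nu/\kappa)^N. \tag{17}
$$

**Projection onto trees.** Apply Cauchy's formula to $F$ in each $x_I$ on the disc of radius $N+\frac12$. In each variable it splits $F$ into simple poles and a Taylor series.

A term with poles in a set of channels that is not a tree vanishes. Indeed, each $F_\alpha$ is holomorphic in at least one of those variables. Hence

$$
F=\sum_{T,k,\gamma}c_{T,k,\gamma}[F]\ \frac{\prod_{I\notin T}x_I^{\gamma_I}}{\prod_{I\in T}(x_I+k_I)} .
$$

Set $x_I=-s_I$, with $|s_I|\le\theta N$, and subtract (8). By (12) and (17):

- a term with $|\gamma|>\kappa N$ has numerator at most $C^N\theta^{|\gamma|}$;
- a term with $|\gamma|\le\kappa N$ has numerator error at most $C^N(8\nu/\kappa)^N\theta^{|\gamma|}$.

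Each tree has at most $(N+k_0+1)^d$ level assignments. Summing over these and over $\gamma$ gives

$$
|\mathcal M-\mathcal M_N|\le\frac{C^N}{(1-\sqrt\theta)^\nu}\Big[\theta^{\kappa N/2}+\Big(\frac{8\nu}\kappa\Big)^N\Big]\sum_T\prod_{I\in T}\delta_I^{-1}.
$$

Since $C$ does not depend on $\kappa$, a sufficiently large $\kappa$ gives (9).

## References

[1] A. P. Saha and A. Sinha, Phys. Rev. Lett. **132**, 221601 (2024), arXiv:2401.05733.

[2] H. Rosengren, *String theory amplitudes and partial fractions*, arXiv:2409.06658.

[3] F. Bhat, A. P. Saha and A. Sinha, *A stringy dispersion relation for field theory*, arXiv:2506.03862.

[4] D. Zagier and F. Zerbini, *Genus-zero and genus-one string amplitudes and special multiple zeta values*, arXiv:1906.12339.

[5] N. Arkani-Hamed, C. Figueiredo and G. N. Remmen, *Open string amplitudes: singularities, asymptotics, and new representations*, arXiv:2412.20639.

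[6] H. Gomez, R. Lipinski Jusinskas and S. P. Kashyap, *A field-inspired derivation of open string amplitudes*, arXiv:2608.02754.

[7] F. Brown and C. Dupont, *Single-valued integration and superstring amplitudes in genus zero*, arXiv:1910.01107.

[8] L. Eberhardt and S. Mizera, *Lorentzian contours for tree-level string amplitudes*, arXiv:2403.07051.

[9] M. Kondratieva and S. Sadov, *Markov's transformation of series and the WZ method*, arXiv:math/0405592.

[10] T. Amdeberhan and D. Zeilberger, *Hypergeometric series acceleration via the WZ method*, arXiv:math/9804121.

[11] W. Chu and W. Zhang, Math. Comp. **83**, 475 (2014); J. Guillera, *Dougall's ${}_5F_4$ sum and the WZ-algorithm*, arXiv:1611.04385.

[12] F. Knudsen, Math. Scand. **52**, 161 (1983); W. Fulton and R. MacPherson, Ann. Math. **139**, 183 (1994).

[13] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, Vol. 1 (Academic Press, 1964).

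[14] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).
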